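\documentclass[11pt,reqno]{amsart}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\I}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\med}{med}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The second moment criterion for balanced random walks]
{Brownian limits for long range random walks in balanced random environments:
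a dichotomy and the second moment criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random walks on $\Z^d$ with unbounded jumps in i.i.d.\ balanced random
environments. With no ellipticity or moment hypothesis, we prove that such a walk
either satisfies the quenched invariance principle or is superdiffusive. For
$d\ge3$, the first alternative forces the annealed step to have a finite second
moment. Conversely, in every dimension, a finite second moment suffices in
uniformly elliptic environments. A second moment condition on the rates suffices
when the rates are independent, under a mild condition on the holding times. A
moment of order $3+\e$ suffices in every irreducible i.i.d.\ environment with mean
zero steps. For identically distributed coefficients, this settles the case
$\alpha>2$ of jump rates $\kappa(x,z)|z|^{-d-\alpha}$, left open by Chen, Chen,
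Kumagai and Wang. For $d\ge3$ the critical moment exponent of $\kappa$ is
$(d+2)/(d+\alpha)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $d\ge1$ and $\Z_0^d:=\Z^d\setminus\{0\}$. A \emph{row} is a function from
$\Z^d_0$ to $[0,\infty)$ whose sum is positive and finite. An \emph{environment}
is a family $\w=(\w_x)_{x\in\Z^d}$ of rows, written $\w_x=w(x,\cdot)$. It defines
a continuous time random walk $X$ with generator
$$
\mathcal L^\w f(x):=\sum_{z\in\Z_0^d}\big(f(x+z)-f(x)\big)\,w(x,z).
$$
Put $\lambda(x):=\sum_z w(x,z)$ and $p(x,z):=w(x,z)/\lambda(x)$. The jump chain
$Y=(Y_k)_{k\ge0}$ of $X$ moves from $x$ to $x+z$ with probability $p(x,z)$. We set
$$
M_s(x):=\sum_z|z|^s p(x,z)\in[1,\infty],\qquad s>0 .
$$
The row at $x$ is \emph{balanced} if $w(x,z)=w(x,-z)$ for all $z$. It is
\emph{centered} if $M_1(x)<\infty$ and $\sum_z z\,p(x,z)=0$.

The environment is random, with law $\Pp$ and expectation $\Ee$, and $\theta_x$
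is the shift $(\theta_x\w)_y=\w_{x+y}$. We write $P_x^\w$, $E_x^\w$ for the
quenched law of the walk started at $x$, and $\bP=\Pp\otimes P_0^\w$, $\bE$ for the
annealed law. We say that $Y$ satisfies the \emph{quenched invariance principle}
if, for $\Pp$-a.e.\ $\w$, the law of $(n^{-1}Y_{\lfloor n^2t\rfloor})_{t\ge0}$
under $P_0^\w$ converges weakly on the Skorohod space to that of a Brownian motion
with a deterministic, positive definite covariance matrix. For $X$ the definition
uses $(n^{-1}X_{n^2t})_{t\ge0}$.

The subject begins with the work of Papanicolaou and Varadhan \cite{PV} on
diffusions. Lawler \cite{La} proved the quenched invariance principle for nearest
neighbor walks in uniformly elliptic, ergodic, balanced environments. In the
i.i.d.\ case, Guo and Zeitouni \cite{GZ} weakened uniform ellipticity to
ellipticity, and Berger and Deuschel \cite{BD} removed ellipticity altogether. See
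\cite{BCDG,BC} for Harnack inequalities and transience in that setting, and
\cite{DGR} for time-dependent environments. All these walks have bounded jumps.
Unbounded jumps were taken up by Chen, Chen, Kumagai and Wang \cite{CCKW}, for
balanced rates
\begin{equation}\label{e:model}
w(x,z)=\kappa(x,z)\,|z|^{-d-\alpha}
\end{equation}
with independent coefficients $\kappa(x,z)$. For $\alpha\le2$ the variance is
infinite and the long jumps average the environment. They obtained in this way a
limit process determined by the means $\Ee\kappa(x,z)$. They left open the finite
variance case $\alpha>2$, where the means no longer determine the limit
\cite[Remark 1.4(iii) and Section 4.2]{CCKW}.

Our aim is to decide when a balanced walk with arbitrary jump laws has a Brownian
limit on the diffusive scale. In a constant environment, this happens exactly when
the step has a finite second moment. In a random environment, the relevant
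variance is the one seen from the walk. The classical maximum principle gives an
invariant density in $L^{d/(d-1)}(\Pp)$, so it controls this variance only when
$M_2(0)\in L^d(\Pp)$. To reach $L^1(\Pp)$ one has to show that the walk does not
favor the rare sites where $M_2$ is large.

Throughout we make the following assumption.

\medskip\noindent
{\bf Assumption (A0)} {\it The rows $\w_x$, $x\in\Z^d$, are i.i.d., and each of
them is a.s.\ balanced or centered. The random walk with step law
$\bar p(z):=\Ee\,p(0,z)$ is irreducible on $\Z^d$.}
\medskip

We consider three alternative conditions. Let $\Z^d_+$ be the set of
$z\in\Z_0^d$ whose first non-zero coordinate is positive.

\medskip\noindent
{\bf Assumption (A1)} {\it
\begin{itemize}
\item[(i)] There is $\e_0>0$ such that a.s.\ $p(0,e)\ge\e_0$ for all unit vectors
$e\in\Z^d$.
\item[(ii)] $\bE|Y_1|^2<\infty$.
\end{itemize}}

\medskip\noindent
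{\bf Assumption (A2)} {\it
\begin{itemize}
\item[(i)] The rows are balanced, the rates $w(0,z)$, $z\in\Z^d_+$, are
independent, and $\Ee[\lambda(0)^{-q}]<\infty$ for some $q>2$.
\item[(ii)] For some $\e>0$, $\ \sum_z|z|^2\,\Ee\big[w(0,z)\wedge|z|^\e\big]<\infty$.
\end{itemize}}

\medskip\noindent
{\bf Assumption (A3)} {\it $M_2(0)<\infty$ a.s., and
$\Ee[(M_2(0)/M_1(0))^q]<\infty$ for some $q>2$. When $d=1$, the value $q=1$ is
also allowed.}
\medskip

Condition (A2)(ii) holds if $\sum_z|z|^2\,\Ee w(0,z)<\infty$. By Jensen's
inequality, $(M_2/M_1)^q\le M_{q+1}/M_1\le M_{q+1}$. So (A3) holds if
$\bE|Y_1|^{3+\e}<\infty$ for some $\e>0$.

\begin{theorem}\label{t:main}
Assume {\bf(A0)} and one of {\bf(A1)}, {\bf(A2)}, {\bf(A3)}. Then $Y$ satisfies
the quenched invariance principle. So does $X$ if $\Ee[\lambda(0)^{-q}]<\infty$
for some $q>2$. Under {\bf(A1)}, $q=1$ is enough for this.
\end{theorem}

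The next theorem has no hypothesis on moments or ellipticity. A probability
measure on environments is called \emph{invariant} if it is invariant for the
Markov chain $(\theta_{Y_k}\w)_{k\ge0}$.

\begin{theorem}\label{t:dich}
Assume {\bf(A0)} with balanced rows. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] $Y$ satisfies the quenched invariance principle.
\item[(b)] $n^{-1/2}\max_{k\le n}|Y_k|\to\infty$ in $\bP$-probability.
\end{itemize}
Case {\rm(a)} occurs if and only if there is an invariant probability measure
$\Qq\ll\Pp$ with $\Ee_{\Qq}M_2(0)<\infty$. If $d\ge3$, then in case {\rm(a)} the
walk is $\bP$-a.s.\ transient and $\bE|Y_1|^2<\infty$.
\end{theorem}

Together the two theorems give sharp criteria.

\begin{corollary}\label{c:sharp}
\begin{itemize}
\item[(i)] Let $d\ge3$, and assume {\bf(A0)} and {\bf(A1)}{\rm(i)} with balanced
rows. Then $Y$ satisfies the quenched invariance principle if and only if
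$\bE|Y_1|^2<\infty$.
\item[(ii)] Let $d\ge3$, and assume {\bf(A0)} and {\bf(A2)}{\rm(i)} with
uniformly bounded rates. Then $X$ satisfies the quenched invariance principle if
and only if $\sum_z|z|^2\,\Ee w(0,z)<\infty$.
\item[(iii)] Let the rates be balanced and given by \eqref{e:model} with
$\alpha>2$. Suppose that the $\kappa(x,z)$, $(x,z)\in\Z^d\times\Z^d_+$, are i.i.d.\
copies of a random variable $\kappa\ge0$ with $\Pp(\kappa>0)>0$. Put
$$\beta_c:=\frac{d+2}{d+\alpha}<1.$$
If $\Ee\kappa^\beta<\infty$ for some $\beta>\beta_c$, then $X$ satisfies the
quenched invariance principle, for every $d\ge1$. If $d\ge3$, $\lambda(0)<\infty$
a.s.\ and $\Ee\kappa^{\beta_c}=\infty$, then it does not.
\end{itemize}
\end{corollary}

\begin{remark}\label{r:main}
\begin{itemize}
\item[(i)] Under (A1) and (A3), the rates within one row may depend on each other
in any way. Under (A2) and (A3), any given rate may vanish with positive
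probability. Since (A3) holds when the jumps are bounded, Theorem \ref{t:main}
contains the theorem of \cite{BD}.

\item[(ii)] Suppose that the walk jumps from $x$ to $x\pm\zeta_x$ with equal
probabilities, where the vectors $\zeta_x$ are i.i.d. Then (A3) reads
$\Ee|\zeta_0|^{2+\e}<\infty$, or $\Ee|\zeta_0|<\infty$ when $d=1$. In particular
the second moment is not necessary on the line.

\item[(iii)] Several ideas below come from earlier work. Constructing an
invariant measure from an Aleksandrov--Bakelman--Pucci (ABP) estimate is the method
of \cite{PV,La}. The count of supporting hyperplanes in Proposition \ref{p:abp}
is that of Kuo and Trudinger \cite{KT}. Running the walk until it has met all
directions is the device of \cite{BD}. That paper also uses local changes of the
environment, in the spirit of Burton and Keane \cite{BK}, to obtain ergodicity;
see \cite{Le} for ergodicity under a transitivity hypothesis. Deducing transience
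from the maximum principle goes back to Kesten; see \cite{Ze,GZ}.

\item[(iv)] There are three new ingredients. The first is an ABP estimate that
involves only the set of sites visited, and neither the time spent there nor the
lengths of the jumps (Proposition \ref{p:abp}). The second is a group of bounds
on the time spent at rare rows, with exponents independent of the dimension
(Lemmas \ref{l:general}--\ref{l:indep}). The third is a zero-one law that carries
limit theorems from the invariant measure to $\Pp$ without any regularity theory
for harmonic functions (Proposition \ref{p:01}).

\item[(v)] We do not know whether a finite second moment suffices under (A0)
alone when $d\ge2$. See Subsection \ref{s:open}.
\end{itemize}
\end{remark}

Section \ref{s:det} contains the estimates that hold in a fixed environment.
Section \ref{s:random} averages them and proves the results stated above. Section
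\ref{s:ext} gives two complements and lists what remains open.

\section{Occupation times in a fixed environment}\label{s:det}

In this section $\w$ is a deterministic environment in which every row is
balanced or centered. We drop $\w$ from the notation.

\subsection{A bounded martingale}

Fix an integer $N\ge1$ and let $B_N:=\{x\in\Z^d:|x|\le N\}$. Define
$$
\pi(z):=z\min\Big\{1,\frac{3N}{|z|}\Big\},\qquad
b(x):=\sum_zp(x,z)\pi(z),\qquad
\eta(x):=\frac{|b(x)|}{3N+|b(x)|}\le\frac12 .
$$
A balanced row has $b=0$, and a centered row has $b=\sum_zp(\cdot,z)(\pi(z)-z)$.
In both cases
\begin{equation}\label{e:b}
|b(x)|\le\sum_{|z|>3N}p(x,z)(|z|-3N).
\end{equation}

We enlarge the probability space by i.i.d.\ uniform variables $U_1,U_2,\dots$ on
$[0,1]$, independent of $Y$. Stopping times refer to the filtration generated by
$(Y_k,U_k)$. The step from $Y_{k-1}$ to $Y_k$ is \emph{marked} if
$U_k<\eta(Y_{k-1})$. Let
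$$
\tau=\tau_N:=\inf\{k\ge0:\ Y_k\notin B_N\text{ or the $k$th step is marked}\}.
$$
If all rows are balanced, then $\tau$ is the exit time from $B_N$.

For $Y_0\in B_N$ we define a process $Z$ in $\R^d$, started at $Y_0$ and constant
after time $\tau$. For $1\le k\le\tau$,
$$
Z_k-Z_{k-1}:=
\begin{cases}
\pi(Y_k-Y_{k-1})&\text{if the $k$th step is not marked},\\
-3N\,b(Y_{k-1})/|b(Y_{k-1})|&\text{if it is marked}.
\end{cases}
$$
Since $3N\eta=(1-\eta)|b|$, the process $Z$ is a martingale. Moreover,
\begin{equation}\label{e:Z}
Z_k=Y_k\ \text{ for }k<\tau,\qquad N<|Z_\tau|\le4N .
\end{equation}
The length of a step of $Z$ from $x$ has first and second moments
$$
m(x)=(1-\eta(x))\Big(\sum_zp(x,z)|\pi(z)|+|b(x)|\Big),\quad
v(x)=(1-\eta(x))\Big(\sum_zp(x,z)|\pi(z)|^2+3N|b(x)|\Big).
$$
They depend only on $N$ and $\w_x$, and they satisfy
\begin{equation}\label{e:mv}
m\ge1,\qquad 1\le v\le M_2,\qquad v\le m\,M_2/M_1\ \text{ if }M_2<\infty .
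\end{equation}
Indeed, every step has length at least one, and $v\le M_2$ follows from
\eqref{e:b}. The ratio $v/m$ is a weighted average of the numbers $|z|\le3N$,
with weights $p(x,z)|z|$, and of the number $3N$. By \eqref{e:b}, the weight of
$3N$ is at most $\sum_{|z|>3N}p(x,z)|z|$. Raising it to this value increases the
average, and the result is at most $M_2/M_1$.

For $x\in B_N$ and a stopping time $T\le\tau$,
\begin{equation}\label{e:var}
E_xT\le E_x\sum_{k<T}v(Y_k)=E_x|Z_T-x|^2\le25N^2 .
\end{equation}
In particular $\tau<\infty$ a.s., and by \eqref{e:Z},
\begin{equation}\label{e:varlow}
E_0\sum_{k<\tau}v(Y_k)\ge N^2 .
\end{equation}

Let $\sigma_y:=\inf\{k\ge0:Y_k=y\}$. For $y\in B_N$ put
$$
G(y):=E_0\sum_{k<\tau}\I_{\{Y_k=y\}},\qquad h(y):=P_0(\sigma_y<\tau),\qquad
a_y(x):=P_x(\sigma_y\ge\tau).
$$
Neither $h(y)$ nor the function $a_y$ depends on the row at $y$. Once $y$ is hit,
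the number of visits is geometric, so
\begin{equation}\label{e:green}
G(y)=\frac{h(y)}{\eta(y)+(1-\eta(y))\sum_zp(y,z)\,a_y(y+z)} .
\end{equation}

\subsection{A maximum principle in terms of the range}

We first bound occupation times by the variance and the range.

\begin{lemma}\label{l:tanaka}
Let $x\in B_N$, let $T\le\tau$ be a stopping time, and let
$\cR_T:=\{Y_k:k<T\}$. For every $f:B_N\to[0,\infty)$ and $\e>0$,
\begin{equation}\label{e:tanaka}
E_x\sum_{k<T}(mf)(Y_k)\le\e\,E_x\sum_{k<T}v(Y_k)
+\frac4\e\,E_x\Big[\Big(\sum_{y\in\cR_T}f(y)\Big)^2\Big].
\end{equation}
Also, $m(y)G(y)\le5N$ for all $y\in B_N$.
\end{lemma}

\begin{proof}
The process $|Z_k-y|$ is a bounded submartingale. At a time $k<\tau$ with
$Y_k=y$, it vanishes and its conditional increment equals $m(y)$. Optional
stopping between $\sigma_y\wedge T$ and $T$ gives
$$
m(y)\,E_x\sum_{k<T}\I_{\{Y_k=y\}}\le E_x\big[|Z_T-y|;\ y\in\cR_T\big].
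$$
The case $x=0$, $T=\tau$ is the last assertion. Put
$Z^*:=\max_{k\le T}|Z_k-x|$ and $S:=\sum_{y\in\cR_T}f(y)$. We have
$|Z_T-y|\le2Z^*$ for $y\in\cR_T$. Hence the left side of \eqref{e:tanaka} is at most
$$
2E_x[Z^*S]\le\frac\e4E_x[(Z^*)^2]+\frac4\e E_xS^2 .
$$
Doob's inequality and \eqref{e:var} finish the proof.
\end{proof}

Fix linearly independent vectors $z_1,\dots,z_d\in\Z^d$ and $\gamma_0\in(0,1)$. A
site $x$ is \emph{$i$-good} if $p(x,z_i)\ge\gamma_0$. Let $\sigma^i$ be the first
time at which $Y$ is at an $i$-good site, and put
$$
T^*:=1+\max_{1\le i\le d}\sigma^i,\qquad \cR^*:=\{Y_k:k<T^*\}.
$$

\begin{proposition}\label{p:abp}
There is a constant $C$, depending only on $z_1,\dots,z_d$ and $\gamma_0$, such
that for every $N\ge1$ and every $f:\Z^d\to[0,\infty)$ vanishing outside $B_N$,
$$
\max_{x\in B_N}E_x\sum_{k<\tau}f(Y_k)\le CN^2\bigg(N^{-d}\sum_{x\in B_N}
E_x\Big[\Big(\sum_{y\in\cR^*}f(y)\Big)^{2d}\Big]\bigg)^{1/(2d)} .
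$$
\end{proposition}

\begin{proof}
Let $\e>0$, $T:=T^*\wedge\tau$ and $\Phi(x):=E_x[(\sum_{y\in\cR^*}f(y))^2]$. Set
$$
u(x):=E_x\sum_{k<\tau}(f-\e v)(Y_k),\qquad x\in B_N,
$$
and $u(y):=0$ for $y\in\R^d$ with $|y|>N$. The strong Markov property, Lemma
\ref{l:tanaka} and $m\ge1$ give
\begin{equation}\label{e:F}
F(x):=u(x)-E_xu(Z_T)=E_x\sum_{k<T}(f-\e v)(Y_k)\le\frac4\e\,\Phi(x),\qquad x\in B_N.
\end{equation}

Suppose that $L:=\max_{B_N}u>0$. For $x\in B_N$, let $I(x)$ be the set of
$\xi\in\R^d$ with $|\xi|\le L/(10N)$ such that
$$
\ell_\xi(y):=u(x)+\xi\cdot(y-x)\ge u(y)\quad\text{for all }y\in B_N .
$$
Every $\xi$ with $|\xi|\le L/(10N)$ lies in some $I(x)$: take for $x$ a maximizer
of $u(y)-\xi\cdot y$ over $B_N$. We claim that every non-empty $I(x)$ has diameter
at most $CF(x)$.

Let $\xi\in I(x)$. Since $\ell_\xi\ge L$ at a maximizer of $u$, we have
$\ell_\xi(y)\ge L/2$ whenever $|y|\le4N$. So $(\ell_\xi-u)(Z_T)$ is non-negative,
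and it is at least $L/2$ on $\{T=\tau\}$. Its mean is $F(x)$, because $Z$ is a
bounded martingale. Let also $\xi'\in I(x)$, and put $\zeta:=\xi-\xi'$. Since
$\zeta\cdot(y-x)=(\ell_\xi-u)(y)-(\ell_{\xi'}-u)(y)$, we obtain
$$
P_x(T=\tau)\le2F(x)/L,\qquad E_x|\zeta\cdot(Z_T-x)|\le2F(x).
$$
If $P_x(T=\tau)\ge\gamma_0/2$, then $|\zeta|\le L\le4F(x)/\gamma_0$. Suppose
instead that $P_x(T=\tau)<\gamma_0/2$. The event
$\{\sigma^i<\infty,\ Y_{\sigma^i+1}-Y_{\sigma^i}\ne z_i\}$ has probability at most
$1-\gamma_0$. Therefore, with probability at least $\gamma_0/2$, we have
$\sigma^i+1\le T<\tau$ and $Z_{\sigma^i+1}-Z_{\sigma^i}=z_i$. As
$|\zeta\cdot(Z_k-x)|$ is a submartingale,
$$
\frac{\gamma_0}2|\zeta\cdot z_i|
\le E_x\big|\zeta\cdot(Z_{(\sigma^i+1)\wedge T}-Z_{\sigma^i\wedge T})\big|
\le2E_x|\zeta\cdot(Z_T-x)|\le4F(x).
$$
The $z_i$ form a basis, so the claim follows.

Comparing volumes and using \eqref{e:F}, we get
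$(L/N)^d\le C\e^{-d}\sum_{x\in B_N}\Phi(x)^d$. By \eqref{e:var}, whatever the sign
of $L$,
$$
\max_{x\in B_N}E_x\sum_{k<\tau}f(Y_k)\le25\e N^2
+\frac{CN^2}{\e}\Big(N^{-d}\sum_{x\in B_N}\Phi(x)^d\Big)^{1/d}.
$$
Now optimize in $\e$ and apply Jensen's inequality to $\Phi(x)^d$.
\end{proof}

\section{Random walks in i.i.d.\ environments}\label{s:random}

From now on (A0) is in force. Constants may depend on the law of a row, but not
on $N$. We write $\|\cdot\|_q$ for the norm of $L^q(\Pp)$.

A balanced or centered row charges some $z\in\Z^d_+$. So the walk can leave any
finite set, and it a.s.\ visits infinitely many sites. Let $y_1,y_2,\dots$ be these
sites in order of discovery. Up to the time $\sigma_{y_j}$, the walk and the marks
use only the rows at $y_1,\dots,y_{j-1}$. This gives the following fact.

\medskip\noindent
{\bf(F)} {\it Under $\bP$, the row $\w_{y_j}$ has the law of $\w_0$. It is
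independent of the $\sigma$-field generated by $(Y_k,U_k)_{k\le\sigma_{y_j}}$ and
$\w_{y_1},\dots,\w_{y_{j-1}}$. In particular the rows $\w_{y_j}$, $j\ge1$, are
i.i.d.}

\subsection{An annealed maximum principle}

By irreducibility we can choose $z_1,\dots,z_d$ and $\gamma_0$ so that, for each
$i$, the origin is $i$-good with probability at least $\gamma_0$. Then (F) gives
\begin{equation}\label{e:tail}
\bP(|\cR^*|>n)\le d(1-\gamma_0)^n .
\end{equation}

\begin{proposition}\label{p:ann}
For every $N\ge1$ and all non-negative measurable functions $f(x)=f(x,\w)$,
$$
\bE\sum_{k<\tau_N}f(Y_k)\le CN^2\Big(N^{-d}\sum_{x\in B_N}\Ee\big[f(x)^{4d}\big]\Big)^{1/(4d)} .
$$
\end{proposition}

\begin{proof}
We may assume that $f=0$ outside $B_N$. Define the stationary fields
$$
W_n(y):=\sum_{x\in\Z^d}P_x^\w\big(y\in\cR^*,\ |\cR^*|=n\big),\qquad
W(y):=\sum_{n\ge1}n^{2d-1}W_n(y).
$$
By H\"older's inequality, the sum over $x$ in Proposition \ref{p:abp} is a.s.\ at
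most $\sum_{y\in B_N}f(y)^{2d}W(y)$. By the Jensen and Cauchy--Schwarz
inequalities, it suffices to prove that $W(0)\in L^2(\Pp)$.

For a set $A\ni0$ with $|A|=n$, put
$$
W_A:=\sum_xP_x^\w(\cR^*=A),\qquad
V_A:=\sum_xP_x^\w\big(\{y_1,\dots,y_n\}\cap A\ne\emptyset\big).
$$
Then $W_n(0)=\sum_AW_A$, and $W_n(0)\le V_A$ for every such $A$. The variable
$W_A$ depends only on the rows in $A$, and $V_A$ depends only on the rows outside
$A$. Translation invariance gives $\Ee V_A\le n^2$ and
$\Ee W_n(0)=n\,\bP(|\cR^*|=n)$. Hence
$$
\Ee[W_n(0)^2]\le\sum_A\Ee W_A\,\Ee V_A\le n^3\,\bP(|\cR^*|=n).
$$
By \eqref{e:tail} and Minkowski's inequality, $W(0)\in L^2(\Pp)$.
\end{proof}

Define finite measures $\mu_N$ on the space of environments by
$$
\mu_N(f):=N^{-2}\,\bE\sum_{k<\tau_N}f(\theta_{Y_k}\w).
$$
For a function $g$ of one row we write $g(x)=g(\w_x)$, and in $\mu_N(g)$, $\Ee g$
and $\|g\|_q$ we identify $g$ with $g(0)$. Proposition \ref{p:ann}, \eqref{e:var}
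and \eqref{e:varlow} give
\begin{equation}\label{e:mu}
\mu_N(|f|)\le C\|f\|_{4d},\qquad 1\le\mu_N(v)\le25 .
\end{equation}

\subsection{Time spent at rare rows}

For functions of one row, the exponent $4d$ can be lowered. Our first estimate
needs only (A0).

\begin{lemma}\label{l:general}
Let $q>2$, or let $q=d=1$. For every function $g\ge0$ of one row,
$$\mu_N(g)\le\mu_N(mg)\le C_q\|g\|_q .$$
\end{lemma}

\begin{proof}
The first inequality holds because $m\ge1$. If $d=1$, summing $m(y)G(y)\le5N$ over
$y\in B_N$ gives $\mu_N(mg)\le15\,\Ee g$.

Now let $q>2$, and choose $\gamma\in(0,1)$ with $s:=q(1-\gamma)/2>1$. Suppose
first that $g$ is an indicator with $\delta:=\Ee g>0$. Put
$n:=\lceil1/\delta\rceil$, so that $n\delta\le2$. Let $T_0:=0$, and let $T_{j+1}$ be
the first time $k$ at which the set $\{Y_{T_j},\dots,Y_k\}$ has $n+1$ elements.
Apply Lemma \ref{l:tanaka} on each interval $[T_j,T_{j+1}\wedge\tau)$ with
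$T_j<\tau$. With \eqref{e:var}, this gives
\begin{equation}\label{e:epochs}
N^2\mu_N(mg)\le25\e N^2+\frac4\e\Big(\bE S^2+\bE\sum_{j\ge1:\,T_j<\tau}\Psi(Y_{T_j})\Big),
\end{equation}
where
$$
S:=\sum_{i\le n}g(y_i)\I_{\{\sigma_{y_i}<\tau\}},\qquad
\Psi(x):=E_x^\w\Big[\Big(\sum_{i\le n}g(y_i)\Big)^2\Big].
$$
We have
$S^2\le\sum_{i\le n}g(y_i)\I_{\{\sigma_{y_i}<\tau\}}\big(1+2\sum_{i<i'\le n}g(y_{i'})\big)$.
So (F) and \eqref{e:var} yield
$$
\bE S^2\le\delta(1+2n\delta)\sum_{i}\bP(\sigma_{y_i}<\tau)\le5\delta\,\bE\tau\le125\,\delta N^2 .
$$
By (F), the sum $\sum_{i\le n}g(y_i)$ is binomial under $\bP$, with mean at most
$2$. Hence every moment of $\Psi(0)$ is bounded uniformly in $\delta$. Since
$T_j\ge jn$, at most $\delta\tau$ indices $j\ge1$ satisfy $T_j<\tau$. Splitting
$\Psi$ at the level $A:=\delta^{-\gamma}$ and using \eqref{e:mu}, we find
$$
N^{-2}\,\bE\sum_{j\ge1:\,T_j<\tau}\Psi(Y_{T_j})
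\le25A\delta+C\big\|\Psi(0)\I_{\{\Psi(0)>A\}}\big\|_{4d}
\le25A\delta+CA^{-1/\gamma}\le C\delta^{1-\gamma}.
$$
With $\e=\delta^{(1-\gamma)/2}$, \eqref{e:epochs} now gives
$\mu_N(mg)\le C\delta^{(1-\gamma)/2}$. For general $g$ with $\|g\|_q=1$, it follows
that
$$
\mu_N(mg)=\int_0^\infty\mu_N\big(m\I_{\{g>t\}}\big)\,dt\le C\int_0^\infty(1\wedge t^{-s})\,dt\le C_q .
\qedhere
$$
\end{proof}

Under uniform ellipticity we reach the optimal exponent $q=1$. The difficulty is
that the walk might escape from a site $y$ mainly by the long jumps of a typical
row at $y$. An unusual row at $y$ would then be visited far more often than a
typical one. We rule this out by finding a nearby site whose row escapes at least
as well.

\begin{lemma}\label{l:elliptic}
Under {\bf(A1)}{\rm(i)}, $\mu_N(g)\le C\,\Ee g$ for every function $g\ge0$ of one row.
\end{lemma}

\begin{proof}
By Lemma \ref{l:general} we may assume that $d\ge2$. Fix $y\in B_N$. Write
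$a:=a_y$ and $a^\circ:=a(y+e_1)$, where $e_1$ is the first unit vector. For $x\ne y$,
\begin{equation}\label{e:super}
a(x)\ge\eta(x)+(1-\eta(x))\sum_zp(x,z)a(x+z)\ge\sum_zp(x,z)a(x+z).
\end{equation}
Indeed, the first inequality is an equality on $B_N\setminus\{y\}$, and $a=1$
outside $B_N$. Any two sites $x,x'\ne y$ are joined by a nearest neighbor path that
avoids $y$ and has length at most $|x-x'|_1+2$. Therefore
\begin{equation}\label{e:harnack}
a(x')\le\e_0^{-|x-x'|_1-2}\,a(x),\qquad x,x'\ne y .
\end{equation}
In particular $a^\circ>0$.

For a row $w$, with associated $p$ and $\eta$, and for $\phi:\Z^d\to[0,1]$, put
$$
\langle w,\phi\rangle:=\eta+(1-\eta)\sum_zp(z)\phi(y+z).
$$
Let $\med(\phi)$ be the smallest median of $\langle w,\phi\rangle$ when $\phi$ is
held fixed and $w$ has the law of $\w_0$. The variable $H(y):=\med(a)/a^\circ$ does
not depend on $\w_y$. By \eqref{e:green}, $G(y)=h(y)/\langle\w_y,a\rangle$. We
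always have $\langle\w_y,a\rangle\ge\e_0a^\circ$. Given all other rows,
$\langle\w_y,a\rangle\le\med(a)$ with probability at least $1/2$. Hence
$$
\Ee[G(y)g(y)]\le\e_0^{-1}\,\Ee g\ \Ee\big[h(y)/a^\circ\big]
\le2\e_0^{-1}\,\Ee g\ \Ee[G(y)H(y)].
$$
We sum over $y\in B_N$ and apply Proposition \ref{p:ann} to $H$. It remains to
bound $\|H(y)\|_{4d}$ uniformly in $y$ and $N$.

Let $R\ge1$ be an integer, $\Lambda:=y+\{-R,\dots,R\}^d$ and $K:=\e_0^{-dR-3}$. By
\eqref{e:harnack}, $a\le Ka^\circ$ on $\Lambda$. The function
$$a_\Lambda(x):=P_x^\w(Y_k\notin\Lambda\text{ for all }k<\tau)$$
does not depend on the rows in $\Lambda$. The strong Markov property at the first
visit to $\Lambda$ gives $a_\Lambda\le a\le a_\Lambda+Ka^\circ$. Thus
$\med(a)\le\med(a_\Lambda)+Ka^\circ$.

Condition on the rows outside $\Lambda$. With probability at least
$1-2^{1-|\Lambda|}$, some $x\in\Lambda\setminus\{y\}$ satisfies
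$\langle\w_x,a_\Lambda\rangle\ge\med(a_\Lambda)$. Take such an $x$, and let $z\ne0$.
If $x+z\ne y$, then $a(y+z)\le Ka(x+z)$ by \eqref{e:harnack}. If $x+z=y$, then
$y+z\in\Lambda$, so $a(y+z)\le Ka^\circ$. Using \eqref{e:super} at $x$, we get
$$
\med(a_\Lambda)\le\langle\w_x,a\rangle\le Ka(x)+Ka^\circ\le2K^2a^\circ .
$$
We have shown that
$$
\Pp\big(H(y)>3\e_0^{-2dR-6}\big)\le2^{1-(2R+1)^d},\qquad R\ge1 .
$$
Since $d\ge2$, every moment of $H(y)$ is bounded uniformly in $y$ and $N$.
\end{proof}

For independent rates, a correlation inequality takes the place of ellipticity.

\begin{lemma}\label{l:indep}
Assume {\bf(A2)}{\rm(i)}. For $z\in\Z_0^d$ and non-decreasing
$\phi:[0,\infty)\to[0,\infty)$,
$$
\mu_N\big(\phi(w(0,z))/\lambda\big)\le\mu_N(1/\lambda)\,\Ee\phi(w(0,z))\le C\,\Ee\phi(w(0,z)).
$$
\end{lemma}

\begin{proof}
The rows are balanced, so \eqref{e:green} reads
$G(y)/\lambda(y)=h(y)/\sum_{z'}w(y,z')a_y(y+z')$. With all other rates fixed, this
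is a non-increasing function of $w(y,z)=w(y,-z)$. Chebyshev's correlation
inequality gives
$$\Ee\big[\phi(w(y,z))\,G(y)/\lambda(y)\big]\le\Ee\phi(w(0,z))\ \Ee[G(y)/\lambda(y)].$$
Now sum over $y\in B_N$. The second inequality is Lemma \ref{l:general} with
$g=1/\lambda$.
\end{proof}

\subsection{The invariant measure and a zero-one law}

Consider the condition
\begin{equation}\label{e:D}
\limsup_{N\to\infty}\mu_N(1)=\limsup_{N\to\infty}N^{-2}\,\bE\tau_N>0 .
\end{equation}

\begin{proposition}\label{p:inv}
If \eqref{e:D} holds, there is an invariant probability measure $\Qq\ll\Pp$ with
$\Ee_\Qq M_2<\infty$. Moreover, there are $c>0$ and a subsequence along which
$\mu_N(f)\to c\,\Ee_\Qq f$ for every bounded measurable $f$.
\end{proposition}

\begin{proof}
By \eqref{e:mu}, the measures $\mu_N$ have densities that are bounded in the
reflexive space $L^{4d/(4d-1)}(\Pp)$. Take a subsequence along which
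$\mu_N(1)\to c>0$ and the densities converge weakly, and call the limit measure
$c\,\Qq$. Let $\Pi f(\w):=\sum_zp(0,z)f(\theta_z\w)$. For bounded $f$, optional
stopping gives
$$
\mu_N(\Pi f-f)=N^{-2}\,\bE\big[f(\theta_{Y_\tau}\w)-f(\w)\big]\to0 .
$$
So $\Qq$ is invariant. If $K\le3N$, then $\sum_zp(0,z)(|z|\wedge K)^2\le2v(0)$.
Letting $N\to\infty$ and then $K\to\infty$ in \eqref{e:mu}, we get
$c\,\Ee_\Qq M_2\le50$.
\end{proof}

In the rest of this subsection, $\Qq\ll\Pp$ is any invariant probability measure
with $\Ee_\Qq M_2<\infty$. Put $\bQ:=\Qq\otimes P_0^\w$, so that $\bQ\ll\bP$. The
sequence
$$
\Xi:=\big(\w_{Y_k},\,Y_{k+1}-Y_k\big)_{k\ge0}
$$
is stationary under $\bQ$. From \eqref{e:Z}, \eqref{e:mv} and \eqref{e:var} we get
\begin{equation}\label{e:exitQ}
\bQ(\tau_N\le n)\le\bQ(|Z_n|>N)\le nN^{-2}\,\Ee_\Qq M_2 .
\end{equation}
A measurable set $\Gamma$ of sequences is \emph{shift invariant} if deleting the
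first term of a sequence does not affect its membership in $\Gamma$.

\begin{proposition}\label{p:01}
If $\Gamma$ is shift invariant and $\bQ(\Xi\in\Gamma)>0$, then
$\bP(\Xi\in\Gamma)=1$. In particular, $\Xi$ is ergodic under $\bQ$.
\end{proposition}

\begin{proof}
Write $x\to y$ if $P_x^\w(\sigma_y<\infty)>0$. Put
$\varphi(x):=P_x^\w(\Xi\in\Gamma)$ and $\cE=\cE(\w):=\{x:\varphi(x)=1\}$. The
function $\varphi$ is harmonic, so
\begin{equation}\label{e:closed}
x\in\cE\ \text{ and }\ x\to y\quad\Longrightarrow\quad y\in\cE .
\end{equation}
The martingale $\varphi(Y_k)$ converges to $\I_{\{\Xi\in\Gamma\}}$, and it is
stationary under $\bQ$. Hence $\varphi(0)\in\{0,1\}$ $\Qq$-a.s., and
$\Qq(0\in\cE)=\bQ(\Xi\in\Gamma)>0$. Densities of subsets of $\Z^d$ are taken along
the balls $B_N$.

\smallskip
(1) Let $\cA_y:=\{x\in\cE:x\to y\}$. We show that, $\Pp$-a.s., some $\cA_y$ has
positive upper density. By \eqref{e:exitQ}, for small $\e>0$ the probability
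$\bQ(0\in\cE,\ \tau_N>\e N^2)$ is bounded away from zero, uniformly in $N$. Since
$\bQ\ll\bP$, the same holds under $\bP$. Thus $\bE[\tau_N;\,0\in\cE]\ge c_1N^2$.
Apply Proposition \ref{p:ann} to $f(x)=\I_{\{0\in\cE,\ 0\to x\}}$. With translation
invariance, this gives
$$
c_2N^d\le\sum_{x\in B_N}\Pp(0\in\cE,\ 0\to x)=\sum_{x\in B_N}\Pp(-x\in\cE,\ -x\to0)
=\Ee|\cA_0\cap B_N| .
$$
By the reverse Fatou lemma, $\cA_0$ has positive upper density with positive
probability. The assertion follows from the ergodicity of $\Pp$.

\smallskip
(2) Let $\w'$ be obtained from $\w$ by independently resampling the rows in a
fixed finite set. We show that $\cE(\w)\triangle\cE(\w')$ a.s.\ has density zero.
Given $\e>0$, choose an event $D$ depending on finitely many rows with
$\Pp(D\triangle\{0\in\cE\})<\e$. The sets $\{x:\theta_x\w\in D\}$ and
$\{x:\theta_x\w'\in D\}$ differ in finitely many sites. Both $\w$ and $\w'$ have law
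$\Pp$. By the ergodic theorem, $\cE(\w)\triangle\cE(\w')$ therefore has upper density
at most $2\e$.

\smallskip
(3) Call a self-avoiding path $x_0,\dots,x_j$, $j\ge0$, \emph{admissible} if
$\bar p(x_{i+1}-x_i)>0$ for all $i<j$. We claim that for every such path,
$\Pp$-a.s.\ on the event that $\cA_{x_0}$ has positive upper density,
\begin{equation}\label{e:avoid}
P_{x_j}^\w\big(\Xi\notin\Gamma,\ Y\text{ never visits }\{x_0,\dots,x_{j-1}\}\big)=0 .
\end{equation}
Let $\w'$ be obtained by resampling the rows at $x_0,\dots,x_{j-1}$. With positive
probability, independently of $\w$, the new rows allow all the steps from $x_i$ to
$x_{i+1}$. Since \eqref{e:avoid} concerns only $\w$, we may work on this event. By
(2) there is a site $x\in\cA_{x_0}(\w)\cap\cE(\w')$. Follow a path from $x$ to $x_0$
that is possible in $\w$, until it first meets $\{x_0,\dots,x_j\}$, and then continue
along the admissible path. This shows that $x\to x_j$ in $\w'$. By
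\eqref{e:closed}, $x_j\in\cE(\w')$. A trajectory that avoids the resampled sites
sees the same rows in $\w$ and in $\w'$. This proves \eqref{e:avoid}.

\smallskip
(4) Fix $\w$ for which (1) holds and (3) holds for all admissible paths. Choose
$x_0$ such that $\cA_{x_0}$ has positive upper density. By irreducibility there is
an admissible path $x_0,\dots,x_n$ with $x_n=0$. For every trajectory started at
$0$, there are $j\le n$ and $k\ge0$ such that $Y_k=x_j$ and $Y$ avoids
$\{x_0,\dots,x_{j-1}\}$ from time $k$ on. Indeed, if some $x_j$ is visited infinitely
often, take the least such $j$ and a late visit to it. Otherwise take the last visit
to the path. By the Markov property and \eqref{e:avoid}, each of these countably
many cases contributes zero to $P_0^\w(\Xi\notin\Gamma)$.
\end{proof}

We shall use the martingale functional central limit theorem in the following
form \cite[Theorem VIII.3.33]{JS}. Suppose that the increments
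$\Delta_k=Y_{k+1}-Y_k$ are centered and square integrable conditionally on the past
$\mathcal F_k$. Suppose that, in probability and for every $\e>0$,
$$
\frac1n\sum_{k<n}E[\Delta_k\Delta_k^{\top}\mid\mathcal F_k]\to\Sigma,\qquad
\frac1n\sum_{k<n}E\big[|\Delta_k|^2\I_{\{|\Delta_k|>\e\sqrt n\}}\mid\mathcal F_k\big]\to0,
$$
with $\Sigma$ deterministic. Then $n^{-1/2}Y_{\lfloor nt\rfloor}$ converges weakly to
a Brownian motion with covariance matrix $\Sigma$.

\begin{proposition}\label{p:qip}
\begin{itemize}
\item[(i)] $Y$ satisfies the quenched invariance principle, with covariance matrix
$\Sigma:=\Ee_\Qq\sum_zzz^\top p(0,z)$.
\item[(ii)] If $\Ee_\Qq[1/\lambda]<\infty$, then so does $X$, with covariance matrix
$\Sigma/\Ee_\Qq[1/\lambda]$.
\item[(iii)] If $d\ge3$, then $\bP$-a.s.\ every site is visited finitely often,
and $\Ee M_2<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Suppose that a property of one row holds $\Qq$-a.s.\ at the origin. By
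Proposition \ref{p:01}, $\bP$-a.s.\ it holds for $\w_{Y_k}$ for all large $k$. By
(F), it then holds $\Pp$-a.s. This shows that $M_2<\infty$ $\Pp$-a.s., so all rows are
centered. It also shows that $\Sigma$ is positive definite, since otherwise
$\bar p$ would be supported in a hyperplane through the origin.

Let $g\in L^1(\Qq)$ be a real function of one row. Birkhoff's theorem and
Proposition \ref{p:01} give
\begin{equation}\label{e:lln}
\frac1n\sum_{k<n}g(Y_k)\to\Ee_\Qq g\qquad\bP\text{-a.s.}
\end{equation}
Apply this to the entries of $\sum_zzz^\top p(\cdot,z)$, and to
$\sum_{|z|>K}|z|^2p(\cdot,z)$ for $K=1,2,\dots$. The $\Qq$-means of the latter
functions tend to zero as $K\to\infty$. So both hypotheses of the martingale limit
theorem hold under $P_0^\w$, for $\Pp$-a.e.\ $\w$.

(ii) The $n$th jump of $X$ occurs at the time $t_n=\sum_{k<n}\chi_k/\lambda(Y_k)$,
where the $\chi_k$ are independent standard exponential variables. Under $\bQ$, the
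sequence $(\Xi_k,\chi_k)$ is the product of an ergodic sequence and an i.i.d.\ one,
so it is ergodic. Thus $t_n/n\to\Ee_\Qq[1/\lambda]$ $\bQ$-a.s. The set of sequences
$\Xi$ for which this holds for a.e.\ $(\chi_k)$ is shift invariant. Hence it holds
$\bP$-a.s., and (ii) follows from (i) by a time change.

(iii) Let $\e:=1/(16d)$ and $N=N(n):=\lceil n^{(1+\e)/2}\rceil$. Let $D_n$ be the
event that $Y_k=0$ for some $k\in[n,2n]$. Put $f(x):=P_x^\w(\sigma_0\le2n)\le1$. By
translation invariance, $\sum_x\Ee f(x)=\bE|\{Y_0,\dots,Y_{2n}\}|\le2n+1$. For each
$j<n$, the Markov property gives
$\bP(D_n,\ \tau_N>n)\le\bE[f(Y_j);\,j<\tau_N]$. Averaging over $j$ and using
Proposition \ref{p:ann} and $d\ge3$, we get
$$
\bP(D_n,\ \tau_N>n)\le C\,\frac{N^2}{n}\Big(\frac{n}{N^d}\Big)^{1/(4d)}
\le Cn^{\e-1/(8d)}=Cn^{-\e}.
$$
By \eqref{e:exitQ}, $\bQ(\tau_N\le n)\le Cn^{-\e}$. Apply the Borel--Cantelli lemma
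along $n=2^i$ to each of these two bounds, and recall that $\bQ\ll\bP$. It follows
that $\bQ$-a.s.\ the origin is visited finitely often. By the Markov property,
$r:=\bQ(Y_k\ne0\text{ for all }k\ge1)>0$.

By stationarity, $\bQ$-a.s.\ every site is visited finitely often. Let $R_n$ be the
number of sites visited before time $n$. It is at least the number of times $k<n$
after which the walk never returns to $Y_k$. So Birkhoff's theorem gives
$\liminf R_n/n\ge r$, $\bQ$-a.s. Both events are shift invariant, so they hold
$\bP$-a.s. By \eqref{e:lln}, (F) and the strong law of large numbers,
$$
\Ee_\Qq M_2=\lim_{n\to\infty}\frac1n\sum_{k<n}M_2(Y_k)
\ge\liminf_{n\to\infty}\frac1n\sum_{j\le R_n}M_2(y_j)\ge r\,\Ee M_2 .\qedhere
$$
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem {\rm\ref{t:main}}]
We first verify \eqref{e:D}. In each case we find $g_{N,K}\ge0$ such that
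\begin{equation}\label{e:split}
v\le K^2+g_{N,K},\qquad\lim_{K\to\infty}\sup_N\mu_N(g_{N,K})=0 .
\end{equation}
Since $\mu_N(v)\ge1$, this gives $\mu_N(1)\ge1/(2K^2)$ for some $K$ and all $N$.

Under (A1), take $g_{N,K}:=M_2\I_{\{M_2>K^2\}}$. Then \eqref{e:split} follows from
\eqref{e:mv} and Lemma \ref{l:elliptic}.

Under (A3), take $g_{N,K}:=m\,(M_2/M_1)\I_{\{M_2>K^2\}}$. Then \eqref{e:split}
follows from \eqref{e:mv} and Lemma \ref{l:general}.

Under (A2), let $J:=\max\{|z|:w(0,z)>|z|^\e\}$, with $J:=0$ if there is no such $z$.
Then
$$
\Ee J^{2+\e}\le\sum_z|z|^{2+\e}\,\Pp\big(w(0,z)>|z|^\e\big)
\le\sum_z|z|^2\,\Ee\big[w(0,z)\wedge|z|^\e\big]<\infty .
$$
For balanced rows, $v=\sum_zp(0,z)|\pi(z)|^2$ and $m=\sum_zp(0,z)|\pi(z)|$. So the
inequality in \eqref{e:split} holds with
$$
g_{N,K}:=\frac1\lambda\sum_{|z|>K}|z|^2\big(w(0,z)\wedge|z|^\e\big)+m\,J\,\I_{\{J>K\}} .
$$
Lemmas \ref{l:indep} and \ref{l:general} give
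$$
\mu_N(g_{N,K})\le C\sum_{|z|>K}|z|^2\,\Ee\big[w(0,z)\wedge|z|^\e\big]
+C\|J\I_{\{J>K\}}\|_{2+\e},
$$
which tends to zero as $K\to\infty$.

Thus \eqref{e:D} holds in all three cases, and Propositions \ref{p:inv} and
\ref{p:qip}(i) give the assertion for $Y$. Under the stated condition on $\lambda$,
Lemma \ref{l:general} or Lemma \ref{l:elliptic} gives
$\sup_N\mu_N(1/\lambda)<\infty$. Hence the measure of Proposition \ref{p:inv}
satisfies $\Ee_\Qq[1/\lambda]<\infty$, and Proposition \ref{p:qip}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t:dich}}]
Clearly (a) and (b) exclude each other. If \eqref{e:D} holds, then so does (a), by
Propositions \ref{p:inv} and \ref{p:qip}. Suppose that \eqref{e:D} fails. The rows
are balanced, so $\tau_N$ is the exit time from $B_N$. For $A>0$ and
$N=\lceil A\sqrt n\rceil$,
$$
\bP\Big(\max_{k\le n}|Y_k|\le A\sqrt n\Big)\le\bP(\tau_N>n)\le\frac{N^2}{n}\mu_N(1)\to0 .
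$$
This is (b). Hence (a) is equivalent to \eqref{e:D}. The remaining assertions now
follow from Propositions \ref{p:inv} and \ref{p:qip}, since
$\bE|Y_1|^2=\Ee M_2$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{c:sharp}}]
Part (i) is immediate from the two theorems.

Assume (A0), (A2)(i) and $d\ge3$, and suppose that $X$ satisfies the quenched
invariance principle. We show that
\begin{equation}\label{e:nec}
\sum_z|z|^2\,\Ee[w(0,z)\wedge1]<\infty .
\end{equation}
The annealed mean exit time of $X$ from $B_N$ is $N^2\mu_N(1/\lambda)$. By the
invariance principle, $\liminf_N\mu_N(1/\lambda)>0$. Lemma \ref{l:general} gives
$$\mu_N(1/\lambda)\le K\mu_N(1)+C\|\lambda^{-1}\I_{\{\lambda^{-1}>K\}}\|_q .$$
Taking $K$ large, we obtain \eqref{e:D}. So $\sum_z|z|^2\bar p(z)<\infty$, by
Propositions \ref{p:inv} and \ref{p:qip}(iii). Now choose $K$ with
$\Pp(\lambda(0)\le K)\ge1/2$. Since $\lambda(0)-2w(0,z)$ is independent of $w(0,z)$,
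$$
\bar p(z)\ge\frac12\,\Ee\Big[\frac{w(0,z)}{2w(0,z)+K}\Big]\ge\frac{\Ee[w(0,z)\wedge1]}{2(2+K)} .
$$
This proves \eqref{e:nec}. Together with Theorem \ref{t:main}, it gives (ii).

For (iii), choose $c>0$ with $\Pp(\kappa<c)<1$. If $\lambda(0)<t$, then
$\kappa(0,z)<c$ for all $z\in\Z^d_+$ with $|z|\le(c/t)^{1/(d+\alpha)}$. So
$\Pp(\lambda(0)<t)$ decays faster than any power of $t$ as $t\to0$. Hence (A0) and
(A2)(i) hold as soon as $\lambda(0)<\infty$ a.s.

Suppose that $\Ee\kappa^\beta<\infty$ with $\beta>\beta_c$. We may take $\beta\le1$.
Then
$$\Ee\big[w(0,z)\wedge|z|^\e\big]\le|z|^{\e-\beta(d+\alpha)}\,\Ee\kappa^\beta .$$
Since $\beta(d+\alpha)>d+2$, condition (A2)(ii) holds for small $\e$. It implies that
$\sum_z\Ee[w(0,z)\wedge1]<\infty$, so $\lambda(0)<\infty$ a.s. Theorem \ref{t:main}
applies. Conversely, \eqref{e:nec} implies that
$\Ee\sum_{|z|^{d+\alpha}\le\kappa}|z|^2<\infty$, which is equivalent to
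$\Ee\kappa^{\beta_c}<\infty$.
\end{proof}

\section{Extensions and remarks}\label{s:ext}

\subsection{Extensions}

For independent rates, the means give an upper bound on the limit: the disorder
can only slow the walk down.

\begin{proposition}
Under {\bf(A0)} and {\bf(A2)}, the limit of $X$ has covariance matrix
$\sum_zzz^\top\widehat w(z)$, where
$$\widehat w(z):=\frac{\Ee_\Qq\,p(0,z)}{\Ee_\Qq[1/\lambda]}\le\Ee\,w(0,z)$$
and $\Qq$ is the measure of Proposition {\rm\ref{p:inv}}.
\end{proposition}

\begin{proof}
The formula is Proposition \ref{p:qip}(ii). Lemma \ref{l:indep} gives
$\mu_N(p(0,z))\le\mu_N(1/\lambda)\,\Ee w(0,z)$. By Lemma \ref{l:general},
$\sup_N\mu_N(\lambda^{-1}\I_{\{\lambda^{-1}>K\}})\to0$ as $K\to\infty$. So we may pass
to the limit along the subsequence of Proposition \ref{p:inv}.
\end{proof}

The transience statement in Theorem \ref{t:dich} has a counterpart in low
dimensions. A walk with stationary ergodic increments is recurrent on $\Z$ if the
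increments have mean zero \cite{At}. It is recurrent on $\Z^2$ if it satisfies the
central limit theorem \cite{Co,Sc}. In case (a), these results apply to $Y$ under
$\bQ$. By Proposition \ref{p:01}, for $d\le2$ the walk then $\bP$-a.s.\ visits some
site infinitely often.

\subsection{Remarks}\label{s:open}

In \cite{CCKW} the coefficients need not be identically distributed. In the finite
variance regime, a condition on the means cannot replace identical distribution.
Take $d=1$ and independent nearest neighbor rates $w(x,\pm1)=\kappa(x)\in[1/2,2]$ of
mean one. Let $\kappa(x)=1$ for $x<0$, and let the $\kappa(x)$, $x\ge0$, be i.i.d.\
and non-constant. Then $X$ is a time change of the simple random walk. Its mean
holding times differ on the two half-lines, so by Stone's theorem \cite{St} the limit
is a diffusion with two different diffusivities.

Three questions remain open. First, for $d\ge2$ and rows that are neither uniformly
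elliptic nor made of independent rates, we need (A3), which in the worst case is a
moment of order $3+\e$. We expect $\bE|Y_1|^2<\infty$ to be enough. By
\eqref{e:split}, it would suffice to prove Lemma \ref{l:elliptic} under (A0) alone.
Second, Corollary \ref{c:sharp}(iii) does not decide the case where
$\Ee\kappa^{\beta_c}$ is finite and all higher moments are infinite. Third, we have
not found an explicit necessary and sufficient condition for $d\le2$. Remark
\ref{r:main}(ii) shows that for $d=1$ it is not the finiteness of the second moment.

\end{document}
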